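\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Doubly isogenous curves and modular equations]
{Doubly isogenous curves of genus two\\ and the modular equations of degrees $5$ and $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
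Let $C$ and $C'$ be the genus-$2$ curves $y^2=x^2(x^2-9)^2+r(x^2-1)^2$ for which
$r^2-27r+1=0$. Booher, Howe, Sutherland, and Voloch showed, by computer algebra
in a number field $L$ of degree~$12$, that $C$ and $C'$ are doubly isogenous
over~$L$ and that their intrinsic triple covers have isogenous Pryms. We give a
proof that can be checked by hand. One identity in a cubic field relates the
Weierstrass points of the two curves. Substituted into the classical modular
equation of degree~$7$, it matches the Pryms of all fifteen unramified double
covers; substituted into the equation of degree~$5$, it matches the Jacobians.
The same identity shows that the isogenies can be defined over~$L$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $C$ be a curve of genus at least two, embedded in its Jacobian by means of a
rational base point, and let $C^{[2]}$ be the preimage of $C$ under
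multiplication by~$2$. Sutherland and Voloch~\cite{SV} asked, over finite
fields, to what extent the isogeny class of $\Jac C^{[2]}$ determines~$C$. Their
question led to the following notion, which is studied in \cite{Arul}
and~\cite{BHSV}. We write $\sim$ for isogeny.

\begin{definition}
Pointed curves $C$ and $C'$ are \emph{doubly isogenous} over a field if
$\Jac C\sim\Jac C'$ and $\Jac C^{[2]}\sim\Jac C'^{[2]}$ over that field.
\end{definition}

Booher, Howe, Sutherland, and Voloch discovered such a pair in characteristic
zero, which they named the \emph{extraordinary curves}, in the family
\[
C_t\colon\quad y^2=x^6+(t-18)x^4+(81-2t)x^2+t \qquad (t\ne 0,27).
\]
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{cf.~\cite[Theorems~1.2 and~7.4]{BHSV}}]
\label{T:main}
Let $r,r'\in K=\QQ(\sqrt{29})$ be the roots of $x^2-27x+1$, and let $L$ be the
splitting field of $(x^3+x^2+2)(x^2+1)$ over~$K$. Put $C=C_r$ and $C'=C_{r'}$.
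\begin{enumerate}
\item The Weierstrass points of $C$ and $C'$ are $L$-rational. The geometric
automorphism group of each curve is the dihedral group $D_6$ of order~$12$, and
its elements are defined over~$K$. The curves are not geometrically isomorphic.
\item With any Weierstrass points as base points, $C$ and $C'$ are doubly
isogenous over~$L$.
\item The Prym of each of the two intrinsic triple covers of $C$
\textup(Definition~\textup{\ref{D:intrinsic})} is isogenous over $L$ to the Prym
of the corresponding cover of~$C'$.
\end{enumerate}
\end{theorem}

Up to isogeny, $\Jac C$ is the square of an elliptic curve, and $\Jac C^{[2]}$
has fifteen further elliptic factors, which fall into four geometric classes.
The proof in~\cite{BHSV} tabulates these factors together with their twists. It
then finds factors of a $5$-division polynomial over $K$ and of $7$-division
polynomials over the degree-$12$ field~$L$, computes the quotient curves, and
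identifies them case by case with the help of a computer. We know of no other
proof; the recent paper~\cite{Voloch} quotes the result from~\cite{BHSV}.

We never construct these isogenies. In Section~\ref{sec:criterion} we recast the
modular equations of Jacobi and Guetzlaff as a test for isogeny over~$L$. In
Section~\ref{sec:curves} we show that, suitably normalized, the differences of
the Weierstrass points of $C$ are $\pm1,\pm k_1,\pm k_2,\pm k_3$, and that these
numbers are related to their analogues for $C'$ by
\[
k_ik_i'=-16s_i^8,\qquad\text{where $s_1,s_2,s_3$ are the roots of $2s^3+s=1$.}
\]
Guetzlaff's equation is linear in eighth roots. In Section~\ref{sec:double} we
find that for six of the fifteen factors it reads $s_1+s_2+s_3=0$, and that for
the other nine it reads $2s_i^3+s_i=1$. Jacobi's equation, applied to the
Jacobians, reads $8^3=32\cdot16$. Finally, in Section~\ref{sec:triple} we deduce
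part~(3) from the isogeny between the Jacobians and the relations $r+r'=27$ and
$rr'=1$.

\begin{remark}
The curves and the field $L$ come from~\cite{BHSV}, as does the plan of
comparing elliptic factors. The decompositions of Jacobians and Pryms that we
use are also found there in other coordinates; we prove them again, so that
nothing below depends on that paper. The elliptic factor of $\Jac C$ is a twist
of Tate's curve with everywhere good reduction over~$K$
(see~\cite[\S5.10]{Serre}), which has long been known to be isogenous to its
conjugate. Beyond standard facts about curves, our only outside inputs are
Theorem~\ref{T:classical} and V\'elu's formulas for a $3$-isogeny.
\end{remark}

\section{An isogeny criterion from two modular equations}
\label{sec:criterion}

In this section we give a sufficient condition for two elliptic curves with
rational $2$-torsion to be isogenous. All we use about $L$ is that it is a
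number field in which $-1$ is a square. From now on, squares, isomorphisms, and
isogenies are taken over $L$ unless we say otherwise.

\begin{notation}
A \emph{triple} is an element $A=(A_1,A_2,A_3)$ of $(L^\times)^3$ with
$A_1+A_2+A_3=0$. We attach to it the elliptic curve
\[
F_A\colon\quad y^2=(x-e_1)(x-e_2)(x-e_3),\qquad
A=(e_2-e_3,\ e_3-e_1,\ e_1-e_2),
\]
with $e_i\in L$. Its Legendre parameter may be taken to be $\lambda=-A_1/A_3$,
so that $1-\lambda=-A_2/A_3$. The quadratic twist of $F_A$ by $d$ is~$F_{dA}$.
\end{notation}

\begin{proposition}
\label{P:criterion}
Let $A$ and $A'$ be triples. Suppose there are $c,a_1,a_2,a_3\in L^\times$ such
that either
\begin{enumerate}
\item[(a)] $A_iA_i'=c^2a_i^2$ for all $i$, and $(a_1+a_2+a_3)^3=32a_1a_2a_3$; or
\item[(b)] $A_iA_i'=c^2a_i^8$ for all $i$, and $a_1+a_2+a_3=0$.
\end{enumerate}
Then $F_A$ and $F_{A'}$ are isogenous over~$L$.
\end{proposition}

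The proof has two ingredients. The first consists of the modular equations of
Jacobi~\cite{Jacobi} and Guetzlaff~\cite{Guetzlaff}, in the form recorded by
Ramanujan.

\begin{theorem}[{\cite[Chapter~19, Entries~13(i) and~19(i)]{Berndt}}]
\label{T:classical}
Let $\tau$ lie on the positive imaginary axis, and let $\lambda,\mu\in(0,1)$ be
the values of the modular lambda function at $\tau$ and~$\ell\tau$. If $\ell=5$
then
\[
(\lambda\mu)^{1/2}+\bigl((1-\lambda)(1-\mu)\bigr)^{1/2}
+2\bigl(16\lambda\mu(1-\lambda)(1-\mu)\bigr)^{1/6}=1,
\]
and if $\ell=7$ then
\[
(\lambda\mu)^{1/8}+\bigl((1-\lambda)(1-\mu)\bigr)^{1/8}=1.
\]
\end{theorem}

The second ingredient controls the field of definition. The first half of its
proof adapts Minkowski's argument on finite groups acting trivially modulo~$2$.
The second half is a version of Coates's lemma on discriminants of isogenous
curves (see~\cite[\S2]{DD}).

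\begin{lemma}
\label{L:descent}
If there is an isogeny $F_A\to F_{A'}$ of odd degree over~$\Lbar$, and if
$\prod_i A_iA_i'$ is a square in~$L$, then $F_A$ and $F_{A'}$ are isogenous
over~$L$.
\end{lemma}

\begin{proof}
Choose $\varphi\colon F_A\to F_{A'}$ over $\Lbar$ of least odd degree. Any Galois
conjugate $\varphi^\sigma$ agrees with $\varphi$ on the $2$-torsion, so
$\varphi^\sigma\pm\varphi=2\varphi_\pm$ for some homomorphisms~$\varphi_\pm$. The
parallelogram law gives $\deg\varphi_++\deg\varphi_-=\deg\varphi$. One summand
is odd, so by minimality the other is zero. Thus $\varphi^\sigma=\pm\varphi$ for
every~$\sigma$, and we may view $\varphi$ as an $L$-isogeny from $F_A$ to a twist
$F_{dA'}$. We will show that $d$ is a square.

Write $F_{dA'}$ as $y'^2=\prod(x'-e_i')$, numbered so that $\varphi$ sends
$T_i=(e_i,0)$ to $(e_i',0)$. The divisor of
$h_i=(x'\circ\varphi-e_i')/(x-e_i)$ is twice
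\[
\sum_{O\ne P\in\ker\varphi}\bigl((T_i+P)-(P)\bigr).
\]
This last divisor is $L$-rational and avoids the $2$-torsion, and it is
principal because the number of terms is even. Hence $h_i$ is a constant times a
square in $L(F_A)$. The constant is a square, because $h_i(O)=m^{-2}$ where
$\varphi^*(dx'/y')=m\,dx/y$. Therefore $h_i(T_j)=(e_j'-e_i')/(e_j-e_i)$ is a
square for $j\ne i$. Multiplying over the three pairs $\{i,j\}$ shows that
$\pm d^3\prod_i A_i'/A_i$ is a square, and so $d$ is too.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:criterion}}]
In case (a) let $(\ell,n)=(5,2)$ and let $\Gamma$ be the plane cubic
$(1-P-Q)^3=32PQ$. In case (b) let $(\ell,n)=(7,8)$ and let $\Gamma$ be the line
$P+Q=1$. Both curves are irreducible: at a singular point of the projective
cubic $(a_1+a_2+a_3)^3=32a_1a_2a_3$ we would have
\[
3(a_1+a_2+a_3)^2=32a_1a_2=32a_2a_3=32a_3a_1,
\]
and this system has only the zero solution.

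Let $\Phi_\ell$ be the classical modular polynomial, whose zeros are the pairs of
$j$-invariants of $\ell$-isogenous curves, and let $j(\lambda)$ be the
$j$-invariant attached to a Legendre parameter~$\lambda$. The rational function
$\Phi_\ell(j(\lambda),j(\mu))$ is a symmetric polynomial in $\lambda$ and $\mu$
divided by a power of $\lambda\mu(1-\lambda)(1-\mu)$. Consequently
\[
\Phi_\ell(j(\lambda),j(\mu))=G\bigl(\lambda\mu,\,(1-\lambda)(1-\mu)\bigr)
\]
for a Laurent polynomial~$G$. By Theorem~\ref{T:classical}, $G(P^n,Q^n)$
vanishes at infinitely many points of~$\Gamma$, hence at every point of $\Gamma$
with $PQ\ne0$.

Now take $\lambda=-A_1/A_3$ and $\mu=-A_1'/A_3'$. By hypothesis the point
$(P,Q)=(-a_1/a_3,-a_2/a_3)$ lies on $\Gamma$ and satisfies $P^n=\lambda\mu$ and
$Q^n=(1-\lambda)(1-\mu)$. So $F_A$ and $F_{A'}$ are $\ell$-isogenous
over~$\Lbar$. Each $A_iA_i'$ is a square, and Lemma~\ref{L:descent} applies.
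\end{proof}

\section{The extraordinary curves and their Weierstrass points}
\label{sec:curves}

In this section we find the Weierstrass points of $C$ and $C'$, establish the
identity that relates them, and prove part~(1) of Theorem~\ref{T:main}.

\begin{notation}
For $t\ne0,27$ put
\[
g_t(X)=X(X-9)^2+t(X-1)^2=(X+3)^3+(t-27)(X-1)^2.
\]
Then $C_t$ is the curve $y^2=g_t(x^2)$, and $\psi_t(x,y)=(x^2,y)$ maps it to the
elliptic curve $E_t\colon Y^2=g_t(X)$.

Let $\eps,\eps'=(5\pm\sqrt{29})/2$. We may take $r=\eps^2$ and $r'=\eps'^2$. Let
$\theta_1,\theta_2,\theta_3$ be the roots of $x^3+x^2+2$, and put
$s_i=-1/\theta_i$, so that
\begin{equation}
\label{EQ:s}
2s_i^3+s_i=1,\qquad s_1+s_2+s_3=0,\qquad s_1s_2s_3=1/2.
\end{equation}
Reading subscripts modulo~$3$, we define elements of $L$ by
\[
z_i=s_i+\frac{\sqrt{29}}{6s_i^2+1},\qquad
k_i=z_i(z_{i+1}-z_{i+2}).
\]
A primed symbol denotes the result of the same construction with $-\sqrt{29}$ in
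place of $\sqrt{29}$ and with the same~$s_i$.
\end{notation}

\begin{lemma}
\label{L:key}
The $z_i$ are the three distinct roots of $Z^3-Z-2\eps$, and the $z_i'$ are
those of $Z^3-Z-2\eps'$. Moreover $z_iz_i'=\theta_i-1$, and
\begin{equation}
\label{EQ:key}
k_ik_i'=-(\theta_i+1)^4=-16s_i^8.
\end{equation}
\end{lemma}

\begin{proof}
Drop the subscript and write $z,z'=s\pm\delta$. The identity
\[
(3s^2+2)(6s^2+1)^2=27(2s^3+s)^2+2=29
\]
shows that $\delta^2=3s^2+2$. Hence
\[
(s\pm\delta)^3-(s\pm\delta)=5(2s^3+s)\pm\delta(6s^2+1)=5\pm\sqrt{29}
\]
and $zz'=-2s^2-2=\theta-1$. The cubic $x^3+x^2+2$ has no rational root, so $s$
has degree~$3$ over~$K$. The quadratic relation $(z-s)^2=3s^2+2$ then shows that
$z\notin K$. Thus $z$ generates $K(s)$, and its conjugates $z_1,z_2,z_3$ are
distinct. The same holds for~$z'$.

Since $\sum z_j=\sum z_j'=0$ and $\sum z_jz_j'=-4$, we have
\[
(z_{i+1}-z_{i+2})(z_{i+1}'-z_{i+2}')=2\sum_j z_jz_j'-3z_iz_i'=-(3\theta_i+5).
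\]
So $kk'=-(\theta-1)(3\theta+5)$. Now \eqref{EQ:key} follows from
$\theta+1=-2s^2$ and
\[
(\theta+1)^4-(\theta-1)(3\theta+5)=(\theta+3)(\theta^3+\theta^2+2)=0.\qedhere
\]
\end{proof}

The next two lemmas are stated for~$C$; they hold for $C'$ with primes added.

\begin{lemma}
\label{L:W}
Let $u_i=(z_{i+1}-z_{i+2})/z_i$. The set of roots of $g_r(x^2)$ is
$W=\{\pm u_1,\pm u_2,\pm u_3\}$, and for all $i$ and $j$ we have
\begin{equation}
\label{EQ:differences}
u_i-u_{i+1}=\frac{2}{z_iz_{i+1}},\qquad u_i+u_j=\frac{2k_{-i-j}}{z_iz_j}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L:key} gives $\sum z_j=0$ and $\sum z_j^2=2$, so that
$(z_{i+1}-z_{i+2})^2=4-3z_i^2$. Therefore $u_i^2+3=4/z_i^2$ and
$u_i^2-1=-8\eps/z_i^3$, and
\[
g_r(u_i^2)=64\bigl(1+(r-27)r\bigr)/z_i^6=0.
\]
By cyclic symmetry, \eqref{EQ:differences} amounts to $z_1^2u_1=k_1$ together with
\begin{align*}
z_1z_2(u_1-u_2)&=z_1^2+z_2^2-z_3(z_1+z_2)=2,\\
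z_1z_2(u_1+u_2)&=(z_2-z_1)(z_1+z_2-z_3)=2k_3.
\end{align*}
The $k_i$ are nonzero, so the six numbers $\pm u_i$ are distinct.
\end{proof}

\begin{notation}
Put $z(\pm u_i)=z_i$, and for $v,w\in W$ let $[v,w]=z(v)z(w)(v-w)/2$. Then
\begin{equation}
\label{EQ:brackets}
[u_i,u_{i+1}]=1,\qquad [u_i,-u_j]=k_{-i-j},\qquad [w,v]=[-v,-w]=-[v,w].
\end{equation}
To an ordered four-element subset $S=(w_1,w_2,w_3,w_4)$ of $W$ we attach the
triples
\begin{align*}
\Delta(S)&=\bigl((w_2-w_3)(w_1-w_4),\ (w_3-w_1)(w_2-w_4),\ (w_1-w_2)(w_3-w_4)\bigr),\\
B(S)&=\bigl([w_2,w_3][w_1,w_4],\ [w_3,w_1][w_2,w_4],\ [w_1,w_2][w_3,w_4]\bigr).
\end{align*}
Note that $B(S)=\frac14\prod_{w\in S}z(w)\cdot\Delta(S)$, and that the Legendre
parameter of either triple is a cross-ratio of~$S$.
\end{notation}

\begin{lemma}
\label{L:quadruples}
Let $S\subset W$ have four elements. If $S$ contains $\{u_1,u_2,u_3\}$ or its
negative, then $S$ can be ordered so that $B(S)$ is a permutation of
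$(k_1,k_2,k_3)$. Otherwise $S$ can be ordered so that
$B(S)=(k_{m-1}k_{m+1},\,-k_m^2,\,1)$ for some~$m$.
\end{lemma}

\begin{proof}
Apply \eqref{EQ:brackets} to $S=\pm(u_1,u_2,u_3,-u_j)$ in the first case, and to
$S=(u_i,u_{i+1},-u_{j+1},-u_j)$, with $m=-i-j-1$, in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}(1)}]
Lemma~\ref{L:W} shows that the Weierstrass points are $L$-rational. The
substitution $x\mapsto(x-3)/(x+1)$ multiplies $x^2+3$ by $4/(x+1)^2$ and $x^2-1$
by $-8/(x+1)^3$. So $C$ has the automorphisms
\[
\alpha(x,y)=\Bigl(\frac{x-3}{x+1},\ \frac{-8y}{(x+1)^3}\Bigr),\qquad
\beta(x,y)=(-x,y),
\]
which satisfy $\alpha^3=\beta^2=(\alpha\beta)^2=1$. With the hyperelliptic
involution they generate $S_3\times\ZZ/2\ZZ\cong D_6$. Since $\sum z_j=0$, the
map $\alpha$ sends $u_i$ to $u_{i-1}$, and so this group is transitive on~$W$.

The second triple in Lemma~\ref{L:quadruples} has sum zero, so $k_1^2-k_2k_3=1$.
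The cubic $Z^3-Z-2\eps$ has discriminant $4-108r=-4r^2$, so
$(k_1k_2k_3)^2=-16r^3$. Thus the cross-ratio of a set $S$ of the first kind in
that lemma has $j$-invariant
\begin{equation}
\label{EQ:j}
256\,(k_1^2-k_2k_3)^3/(k_1k_2k_3)^2=-16/r^3.
\end{equation}
If $C$ had more automorphisms, $W$ would be an orbit with nontrivial stabilizers
of a finite subgroup of $\PGL_2(\CC)$. By the classification of these subgroups,
it would be projectively equivalent to the vertex set of a regular hexagon or
octahedron, and its cross-ratios would lie in $\QQ(\zeta_{12})$. This is
impossible, because $-16/r^3$ generates~$K$. The same argument applies to~$C'$.
Finally, a geometric isomorphism $C\to C'$ would respect the orbits of the
unique subgroup of order~$3$, and hence the sets of the first kind. By
\eqref{EQ:j} this would give $r^3=r'^3$, which is false.
\end{proof}

\section{The Jacobians and the unramified double covers}
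\label{sec:double}

In this section we prove part~(2) of Theorem~\ref{T:main} by substituting
\eqref{EQ:key} into Proposition~\ref{P:criterion}. We start with the equation of
degree~$5$.

\begin{proposition}
\label{P:base}
We have $E_r\sim E_{r'}$ and $\Jac C\sim\Jac C'$.
\end{proposition}

\begin{proof}
The roots of $g_r$ are the $u_i^2$. By \eqref{EQ:differences} and
$z_1z_2z_3=2\eps$, we have $E_r=F_A$ with
$A_i=u_{i+1}^2-u_{i+2}^2=k_iz_i^2/r$. Since $rr'=1$, Lemma~\ref{L:key} gives
\[
A_iA_i'=-\bigl((\theta_i+1)^2(\theta_i-1)\bigr)^2=-(\theta_i+3)^2.
\]
The numbers $a_i=\theta_i+3$ have sum $8$ and product~$16$, and
$8^3=32\cdot16$. So $E_r\sim E_{r'}$ by Proposition~\ref{P:criterion}(a), with
$c=\sqrt{-1}$.

The maps $\psi_r$ and $\psi_r\circ\alpha$ pull $dX/Y$ back to the independent
differentials $2x\,dx/y$ and $(3-x)\,dx/y$. Hence $\Jac C\sim E_r^2$, and likewise
$\Jac C'\sim E_{r'}^2$.
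\end{proof}

Next we describe $\Jac C^{[2]}$. The automorphisms permute the Weierstrass
points transitively, so we may take the base points of $C$ and $C'$ to be
$(u_1,0)$ and $(u_1',0)$.

\begin{lemma}[{cf.~\cite[Proposition~3.6]{BHSV}}]
\label{L:decomposition}
For each of the fifteen four-element subsets $S$ of~$W$, ordered in any way, let
$T$ be whichever of $S$ and $W\setminus S$ omits~$u_1$, and put
\[
A(S)=\prod_{w\in T}[u_1,w]\cdot B(S).
\]
Then $\Jac C^{[2]}\sim\Jac C\times\prod_S F_{A(S)}$.
\end{lemma}

\begin{proof}
If an elementary abelian $2$-group $H$ acts on a curve $D$ by $L$-automorphisms,
then the idempotents of $\QQ[H]$ give
\begin{equation}
\label{EQ:idempotents}
\Jac D\sim\Jac(D/H)\times\prod_{[H:N]=2}\Prym(D/N\to D/H);
\end{equation}
compare~\cite{KaniRosen}. This applies to $D=C^{[2]}$ and $H=(\Jac C)[2]$,
because the Weierstrass points are rational. The fiber of $C^{[2]}$ over the base
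point is $H$ itself. So the curves $D/N$ are the fifteen unramified double covers
of~$C$, each twisted so that the base point splits. If we write
$f_T=\prod_{w\in T}(x-w)$, they are obtained by adjoining $\sqrt{df_T}$, where
$d=f_T(u_1)$.

Such a double cover is a biquadratic cover of the $x$-line, whose intermediate
curves are $C$, a conic, and the genus-$1$ curve $v^2=df_S(x)$. By
\eqref{EQ:idempotents} again, its Prym over $C$ is isogenous to this last curve.
The substitution $X=d(w_4-w_1)(w_4-w_2)(w_4-w_3)/(x-w_4)$ identifies that curve
with $F_{d\Delta(S)}$.

It remains to compare $d\Delta(S)$ with $A(S)$. The set $T$ has even size and
$\prod_{w\in W}z(w)$ is a square, so modulo squares we have
\[
d\equiv\prod_{w\in T}[u_1,w]\,\prod_{w\in T}z(w)
 \equiv\prod_{w\in T}[u_1,w]\,\prod_{w\in S}z(w).
\]
Thus the two triples differ by a square factor.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}(2)}]
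Order $S$ as in Lemma~\ref{L:quadruples}, and let $S'$ be its image under
$\pm u_i\mapsto\pm u_i'$. By Proposition~\ref{P:base} and
Lemma~\ref{L:decomposition}, it is enough to show that $A(S)$ and $A(S')$
satisfy condition~(b) of Proposition~\ref{P:criterion}. By
\eqref{EQ:brackets} and~\eqref{EQ:key}, the product of a bracket $[u_1,w]$ with
its primed analogue is $1$ or $-16s_i^8$, which is a square. So it is enough to
check condition~(b) for $B(S)$ and $B(S')$.

For the triple $(k_1,k_2,k_3)$ the entrywise products are $-16s_i^8$. We take
$c=4\sqrt{-1}$ and $a_i=s_i$. For the triple $(k_{m-1}k_{m+1},-k_m^2,1)$ the
products are
\[
(2s_{m-1}s_{m+1})^8=s_m^{-8},\qquad (2s_m^2)^8,\qquad 1.
\]
We take $c=1$ and $(a_1,a_2,a_3)=(-1/s_m,\,2s_m^2,\,1)$. In both cases
$a_1+a_2+a_3=0$ by~\eqref{EQ:s}.
\end{proof}

\section{The intrinsic triple covers}
\label{sec:triple}

In this section we prove part~(3) of Theorem~\ref{T:main}. We begin by recalling
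the $3$-isogeny that defines the covers in question
(cf.~\cite[Lemma~2.10]{BHSV}).

\begin{notation}
We write $E^{(d)}$ for the quadratic twist of $E$ by~$d$. For
$t\in L\setminus\{0,27\}$ we put $t^*=729/t$ and
\begin{equation}
\label{EQ:R}
R_t(X)=\frac{9}{t}\cdot\frac{(X-9)^3+t(X-5)^2}{(X+3)^2}
      =-\frac{9}{t}\cdot\frac{g_{27-t}(6-X)}{(X+3)^2}.
\end{equation}
\end{notation}

With $w=X+3$ and $b=t-27$, the curve $E_t$ is $Y^2=w^3+b(w-4)^2$, and the points
$(w,Y)=(0,\pm4\sqrt b)$ have order~$3$. V\'elu's formulas~\cite{Velu} give the
quotient by the group they generate as
\[
\eta^2=\xi^3+b\xi^2+72b\xi+64b^2-432b,\qquad
\xi=w-\frac{16b}{w}+\frac{64b}{w^2},\quad \eta=Y\frac{d\xi}{dw}.
\]
Here $9(\xi+b-9)/t=R_t(X)$, and the cubic in $\xi$ equals
$(t/9)^3g_{t^*}(R_t(X))$. Therefore
\begin{equation}
\label{EQ:three}
E_t\sim E_{t^*}^{(t)}.
\end{equation}
When $t$ is a square we obtain the $3$-isogeny
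\[
\varphi_t\colon E_t\to E_{t^*},\qquad
(X,Y)\mapsto\Bigl(R_t(X),\ \frac{3Y}{\sqrt t}\,\frac{dR_t}{dX}\Bigr).
\]
It multiplies $dX/Y$ by $\sqrt t/3$, so $\varphi_{t^*}\varphi_t=\pm3$ and
$\varphi_{t^*}$ is its dual up to sign. For such $t$ we also identify $C_t$ with
$C_{t^*}$ by $(x,y)\mapsto\bigl(3/x,\,27y/(\sqrt t\,x^3)\bigr)$.

\begin{definition}
\label{D:intrinsic}
For a square $t\ne0,27$, let $D_t\to C_{t^*}$ be the pullback of $\varphi_t$
along $\psi_{t^*}$, and let $P_t$ be its Prym. The \emph{intrinsic triple covers}
of $C_t$ are $D_{t^*}\to C_t$ and $D_t\to C_{t^*}\cong C_t$.
\end{definition}

These are the covers $C^{\hat\varphi,1}$ and $C^{\varphi,2}$
of~\cite[\S5.1]{BHSV}. There the maps $\psi$ are normalized to send a
Weierstrass point to the origin. That changes them by translation by a rational
point of order~$2$, which lifts rationally through a $3$-isogeny and so does not
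affect the covers.

\begin{lemma}[{cf.~\cite[Lemma~5.3 and Corollary~5.4]{BHSV}}]
\label{L:triple}
We have $P_t\sim E_{27-t}\times E_{27-t}^{(t-27)}$.
\end{lemma}

\begin{proof}
The curve $D_t$ is given by $Y^2=g_t(X)$ and $x^2=R_t(X)$. The involution
$\iota\colon Y\mapsto-Y$ lifts the hyperelliptic involution of~$C_{t^*}$, and
$P_t\sim P^+\times P^-$ with $P^\pm=(1\pm\iota)P_t$. Since $\iota$ acts as $-1$
on $\Jac C_{t^*}$, we have $P^+\sim\Jac(D_t/\iota)$. The curve $D_t/\iota$ is
$x^2=R_t(X)$, which is isomorphic to $E_{27-t}$ by~\eqref{EQ:R}, because $-9/t$
is a square.

Let $\sigma$ be the geometric automorphism of $D_t$ given by translation by a
generator of $\ker\varphi_t$. Then $\iota\sigma\iota=\sigma^{-1}$, and
$1+\sigma+\sigma^2=0$ on~$P_t$. Hence $\sigma-\sigma^{-1}$ anticommutes with
$\iota$ and has square $-3$ on~$P_t$, so it gives a geometric isogeny
$P^+\to P^-$. Galois conjugation changes this isogeny by the same sign as it
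changes $\sqrt{t-27}$. Thus $P^-$ is isogenous to the twist of $P^+$ by $t-27$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}(3)}]
We must show that $P_r\sim P_{r'}$ and $P_{r^*}\sim P_{(r')^*}$. We have
$27-r=r'$, and $-r$ and $-r'$ are squares. So Lemma~\ref{L:triple} and
Proposition~\ref{P:base} give
\[
P_r\sim E_{r'}^2\sim E_r^2\sim P_{r'}.
\]
Next put $t=27-r^*=-27/r^2$. Then $27-(r')^*=-27r^2=t^*$, and each of $\pm t$
and $\pm t^*$ is $3$ times a square. So Lemma~\ref{L:triple}
and~\eqref{EQ:three} give
\[
P_{r^*}\sim E_t\times E_t^{(3)}\sim E_{t^*}^{(3)}\times E_{t^*}\sim P_{(r')^*}.
\qedhere
\]
\end{proof}

\end{document}
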